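\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\CFLI}{\mathrm{CFLI}}
\begin{document}
\title{A chaos indicator that certifies exponentially long stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce the Complex Fast Lyapunov Indicator for analytic kicked symplectic maps with $d$ angles, a class that contains the Froeschl\'e map. It stays bounded on primary KAM tori and grows at least linearly on orbits with a positive Lyapunov exponent. We prove that a bounded value at a single large time $T$ forces the tested orbits to keep their frequency for $\exp(T^b)$ steps, for every $b<1/(d+1)$. Neither a small parameter nor a Diophantine condition is assumed. The indicator is therefore a rigorous sufficient test for the Arnold diffusion regime, and every orbit that diffuses by time $T_I$ is flagged after a time polylogarithmic in $T_I$. An example shows that the Fast and Ultra Fast Lyapunov Indicators give no such guarantee.
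\end{abstract}
\maketitle

\paragraph{Introduction}
Weak chaos reveals itself slowly, so one runs a chaos indicator for a short time and uses its value to predict the motion over a far longer time. The Fast Lyapunov Indicator (FLI) \cite{FLG} and its variants OFLI \cite{Fouchard} and OFLI$^2$ \cite{Barrio} do this with variational equations. Okubo and Umeno \cite{OU} kept the quadratic term in the recursion for the deviation vector and obtained the Ultra Fast Lyapunov Indicator (UFLI). In their computations for the Froeschl\'e map it responds earlier than the other three, and its ensemble average loses smoothness near the passage from Arnold diffusion to Chirikov diffusion.

That passage matters because of the picture of Morbidelli and Froeschl\'e \cite{MF}. The macroscopic instability time $T_I$ is exponentially long compared with the Lyapunov time in the first regime, and only polynomially long in the second. The evidence that an indicator recognizes the first regime has been numerical \cite{GLF,OU}. Later indicators based on weighted Birkhoff averages \cite{DY,SM} come with theorems, which say that a regular orbit gives a regular reading. They do not say how long an orbit with a regular reading at time $T$ remains stable.

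Proofs of exponentially long stability start from other information. Nekhoroshev's theorem \cite{Nek} needs a small perturbation $\varepsilon$ of a known integrable system. For convex maps with $d$ angles it confines the actions within $O(\varepsilon^{1/(2d+2)})$ for $\exp(c\varepsilon^{-1/(2d+2)})$ steps \cite{Lochak,GV1}, and larger time exponents are known for nearly integrable flows \cite{BM,Opt}. Far from integrability, the estimates are made around a known nonresonant object such as a Diophantine torus \cite{MG,BFN}, whose existence can be validated by a posteriori KAM theory \cite{FHL}.

Here we keep all orders in the deviation, allow it to be complex, and prove that the resulting indicator alone implies exponentially long stability. The kick may be arbitrarily strong and the frequency may be resonant. To our knowledge this is the first such implication for a finite-time chaos indicator. It gives a rigorous form of the exponential half of the Morbidelli--Froeschl\'e picture, with the time for which the test is passed in the role of the Lyapunov time.

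\paragraph{Complex Fast Lyapunov Indicator}
Let $V$ be real on $\R^d$, $\Z^d$-periodic, and holomorphic on a neighborhood of the strip $|\im x|\le\sigma$. Consider the map
\begin{equation}
f(x,u)=\bigl(x+u,\ u-\nabla V(x+u)\bigr),\qquad\text{that is,}\qquad x_{n+1}+x_{n-1}=2x_n-\nabla V(x_n).\label{map}
\end{equation}
Angles are lifted to $\R^d$. Fix a real initial point $(x_0,p_0)$ and a time $T\ge3$. Let $X_n(p)$ be the position at time $n$ of the orbit of $(x_0,p)$, and put
\[
x_n=X_n(p_0),\qquad Y_n=\partial X_n/\partial p,\qquad \omega=(x_T-x_0)/T .
\]
The matrix $Y_n^{\top}Y_{n+1}$ is symmetric, because the Wronskian is constant and $Y_0=0$. For $K\ge1$ define the \emph{pixel}
\[
\mathcal P=\{p\in\mathbb C^d:\ |\re p-p_0|\le(\log T)/T,\ \ |\im p|\le1/(KT)\}.
\]
We say that \emph{the test is passed at level $K$} if
\begin{align}
|\im X_n(p)|&\le\sigma &&(p\in\mathcal P,\ 0\le n\le T),\label{A}\\
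Y_n(p)^{\top}Y_{n+1}(p)&\ge(T/K)^2\,\mathrm{Id} &&(p\in\mathcal P\cap\R^d,\ T/2\le n<T),\label{B}\\
|x_n-x_0-n\omega|&\le K &&(0\le n\le T).\label{C}
\end{align}
Condition (\ref{A}) says that finite complex deviations are amplified by at most a factor of order $T$. Condition (\ref{B}) says that there is shear and there are no conjugate points, as in converse KAM theory \cite{MMS}. Condition (\ref{C}) says that no drift has been seen yet. All three weaken as $K$ increases. The \emph{Complex Fast Lyapunov Indicator} is
\begin{equation}
\CFLI(x_0,p_0,T)=\log\inf\{K\ge1:\ \text{the test is passed at level }K\}\in[0,\infty].
\end{equation}

\begin{theorem}\label{main}
Fix $d$, $\sigma$, $K$ and $0<b<1/(d+1)$. There are $T_0$ and $C$, depending only on these four numbers, with the following property. Suppose that the test is passed at level $K$ for one $T\ge T_0$. Then there is an analytic map $U:[0,1]^d\to\R^d$ such that every real orbit $(y_n,u_n)$ with $y_0=x_0$ and $|u_0-p_0|\le1/T$ satisfies
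\begin{align}
|y_{n+N}-y_n-N\omega|&\le C+NT^{-b} &&\bigl(0\le n\le n+N\le\exp(T^b)\bigr),\label{freq}\\
|u_n-U(y_n\bmod1)|&\le T^{-b} &&\bigl(T\le n\le\exp(T^b)\bigr).\label{tube}
\end{align}
\end{theorem}

In particular, if an orbit violates (\ref{freq}) by time $T_I$, then $\CFLI\ge\log K$ for every $T\ge\max\{T_0,(\log T_I)^{1/b}\}$.

Polynomially many orbits suffice to verify the test. Suppose that (\ref{A}) and (\ref{B}) hold with a safety factor $2$ on a grid of mesh $c/T^2$ in a pixel twice as large, where $c=c(K,\sigma,V)$ is small. If $X_{n-1}$ and $X_n$ obey (\ref{A}) on a subpixel, then $\im X_{n+1}$ is bounded and harmonic there. After shrinking the subpixel by $1/(KT^2)$ its gradient is $O(T^2)$, so the grid values give (\ref{A}) for $X_{n+1}$. Once (\ref{A}) is known, Cauchy estimates extend (\ref{B}) from the grid.

The next four sections prove Theorem~\ref{main}. The new steps are Lemmas~\ref{sym} and \ref{ret}, which extract an almost periodic torus from the growth conditions. Around that torus we follow Lochak's method of periodic approximation \cite{Lochak}.

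\paragraph{The field of orbits}
Throughout the proof $T$ is large, and the positive constants $c,C,s$ do not depend on $T$, $V$ or the initial point. An estimate holds \emph{near $x_n$} if, for each fixed $R$, it holds on a set $\{|\re x-x_n|\le R,\ |\im x|\le s\}$.

Put $\Phi_n(v)=X_n(p_0+v/T)$. By (\ref{A}), $\im\Phi_n$ is bounded and harmonic. Hence the derivatives of $\Phi_n$ of each fixed order are bounded for $|\re v|\le\log T-1$ and $|\im v|\le1/(2K)$.

From now on we use $\Phi_n$ for $T/2\le n\le T$. By (\ref{B}), $D\Phi_n^{-1}$ is bounded for real $v$. Lifting straight segments from $x_n$ gives an inverse $\Psi_n$ of $\Phi_n$, with $\Psi_n(x_n)=0$, on a real ball of radius $c\log T$. By the inverse function theorem, $\Psi_n$ extends to a strip of fixed width and has bounded derivatives. Thus $\Phi_n$ is bi-Lipschitz on every fixed real ball, with constants independent of the radius.

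Near $x_n$ define
\[
G_{n,j}=\Phi_{n+j}\circ\Psi_n,\qquad g_n=G_{n,1},\qquad U_n=g_n-\id .
\]
The graph of $U_n$ is the image at time $n$ of part of the pixel. The matrices $Dg_n$ and $B_n=(D\Phi_n^{\top}D\Phi_{n+1})^{-1}$ are symmetric. At real points they lie between $c\,\mathrm{Id}$ and $C\,\mathrm{Id}$, by (\ref{B}). For any orbit $(y_n,u_n)$, we call $e_n=u_n-U_n(y_n)$ its \emph{deviation}.

\begin{lemma}\label{shadow}
Let a real or complex orbit have $y_n=x$ near $x_n$ and $e_n=e$. If $j\ge1$, $n+j<T$ and $j|e|\le c$, then, with $G=G_{n,j}$,
\[
y_{n+j}=G(x)+j\,DG(x)M(x)e+O(j^2|e|^2),\qquad e_{n+j}=DG(x)^{-\top}e+O(j|e|^2).
\]
The matrix $M=M_{n,j}$ is symmetric and bounded, and $M\ge c\,\mathrm{Id}$ at real points.
\end{lemma}

\begin{proof}
Equation (\ref{map}) gives $g_{n+1}(y)+g_n^{-1}(y)=2y-\nabla V(y)$. Therefore
\[
y_{n+1}=g_n(y_n)+e_n,\qquad e_{n+1}=g_n^{-1}(y_{n+1})-y_n .
\]
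Put $v_n=\Psi_n(y_n)$ and $\xi_n=D\Phi_n(v_n)^{\top}e_n$. Taylor's formula and the symmetry of $B_n$ give
\begin{equation}
v_{n+1}=v_n+B_n(v_n)\xi_n+O(|\xi_n|^2),\qquad \xi_{n+1}=\xi_n+O(|\xi_n|^2).\label{vxi}
\end{equation}
By induction, $\xi_{n+j}=\xi_n+O(j|e|^2)$ and $v_{n+j}=v_n+\sum_{i<j}B_{n+i}(v_n)\xi_n+O(j^2|e|^2)$. The lemma follows with $M=j^{-1}D\Phi_n\bigl(\sum_{i<j}B_{n+i}\bigr)D\Phi_n^{\top}$.
\end{proof}

The map $f$ is generated by $L(x,y)=\frac12|y-x|^2-V(y)$. Let $S_n(x)$ be the sum of $L$ over the first $n$ steps of the orbit with $v=\Psi_n(x)$. The first variation formula gives $\nabla S_n=U_n$. Consider the Weierstrass excess
\[
\Theta_n(x,y)=S_n(x)+L(x,y)-S_{n+1}(y).
\]
It vanishes at $x=g_n^{-1}(y)$, and $\partial_x\Theta_n=g_n(x)-y$. Since $c\,\mathrm{Id}\le Dg_n\le C\,\mathrm{Id}$,
\begin{equation}
\Theta_n(x,y)\ge c\,|y-g_n(x)|^2\label{excess}
\end{equation}
for real $x$ near $x_n$ and real $y$ near $x_{n+1}$.

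\paragraph{Approximate symmetries}
We show that the graphs of the $U_n$ almost coincide modulo $\Z^d$. We use a standard interpolation inequality. Let $\varphi$ be holomorphic and bounded on a fixed complex neighborhood of a real ball $\mathcal B$. For each $\theta\in(0,1)$,
\begin{equation}
|\varphi|\le C\|\varphi\|_{L^2(\mathcal B)}^{\theta}\label{interp}
\end{equation}
on a thinner complex neighborhood, depending on $\theta$, of any smaller ball. Indeed, on a polydisc of small radius $t$ about a real point, $\varphi$ is within $C(Ct)^N$ of its Taylor polynomial of degree $N$. This polynomial is bounded there by $C_d^N$ times its root mean square on the real cube, where $C_d$ does not depend on $t$. Take $t$ small, and choose $N$ so that $(Ct)^N$ is comparable to $\|\varphi\|_{L^2}$.

Put $a=\lfloor2T/3\rfloor$. After an integer translation, $x_a\in[0,1)^d$. A \emph{shift} is a pair $(j,k)\in\Z\times\Z^d$ with $0\le j\le T/10$ and $|k-j\omega|$ bounded by a fixed constant.

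\begin{lemma}\label{sym}
Fix $\kappa>0$ and put $\delta=T^{-1+\kappa}$. Uniformly over shifts,
\[
|U_{a+j}(x+k)-U_a(x)|\le\delta\qquad\text{near }x_a .
\]
\end{lemma}

\begin{proof}
For $T/2\le n\le5T/6$ let $W_n(x)=S_{n+j}(x+k)-S_n(x)$. By (\ref{C}), both $x_n+k-x_{n+j}$ and $U_n(x_n)-\omega$ are bounded. So $W_n$ is defined near $x_n$, and $\nabla W_n$ is bounded there. We must estimate $\nabla W_a$.

For real bounded $v$, consider the two orbits $y_n=\Phi_n(v)$ and $y_n'=y_{n+j}-k$. They stay a bounded distance apart. As $L$ is invariant under simultaneous integer translations, (\ref{excess}) gives
\begin{align*}
W_n(y_n)-W_{n+1}(y_{n+1})&=\Theta_{n+j}(y_n+k,y_{n+1}+k)\ge c|\nabla W_n(y_n)|^2,\\
W_{n+1}(y'_{n+1})-W_n(y'_n)&=\Theta_n(y'_n,y'_{n+1})\ge0 .
\end{align*}
This comparison of an orbit with its translate is in the spirit of Aubry's crossing lemma \cite{AL}. Summing, we obtain
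\begin{equation}
c\sum_{n_1\le n<n_2}|\nabla W_n(y_n)|^2\le\sum_{n\in\{n_1,n_2\}}|W_n(y_n)-W_n(y_n')|.\label{cross}
\end{equation}

Suppose that $|\nabla W_n|\le CT^{-\alpha}$ on a large real ball about $x_n$, for $n=n_1$ and $n=n_2$. Then the left side of (\ref{cross}) is $O(T^{-\alpha})$. Integrate over $v$ and change variables to $x=\Phi_n(v)$. It follows that each subinterval of $[n_1,n_2)$ of length proportional to $T$ contains a time with $\|\nabla W_n\|_{L^2}^2\le CT^{-1-\alpha}$ on a smaller ball. Choose one such time near each end. By (\ref{interp}), our supposition holds at these two new times with $\alpha$ replaced by $\theta(1+\alpha)/2$.

Start from $\alpha=0$, $n_1=\lceil T/2\rceil$ and $n_2=\lfloor5T/6\rfloor$. The exponents increase to $\theta/(2-\theta)$. If $\theta$ is close to $1$, a fixed number of rounds gives $1-\kappa/2<\alpha<1$. Take the subintervals short enough that finally $n_1\le a$ and $n_2\ge a+T/20$. Take the first ball large enough that the last one has the desired radius. Then
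\begin{equation}
\sum_{a\le n<a+T/20}|\nabla W_n(y_n)|^2\le CT^{-\alpha}.\label{sumsq}
\end{equation}

The orbit $y_n+k$, placed at time $n+j$, has deviation $-\nabla W_n(y_n)$. Put $\beta=|\nabla W_a(y_a)|$. By Lemma~\ref{shadow}, the deviation after $i$ steps is at least $c\beta$ as long as $i\beta\le c$ and $i\le T/20$. So the sum in (\ref{sumsq}) is at least $c\min(\beta,T\beta^2)$. As $\alpha<1$, this gives $\beta\le CT^{-\alpha}$. One more use of (\ref{interp}) gives the complex estimate.
\end{proof}

Write $U=U_a$ and $G_j=G_{a,j}$, and use the coordinates $(x,e)$ with $e=u-U(x)$. For a shift, let $F_{j,k}=f^j-(k,0)$. By Lemmas~\ref{shadow} and \ref{sym}, for $x$ near $x_a$ and $j|e|\le c$, the image $(x',e')=F_{j,k}(x,e)$ is
\begin{equation}
\begin{aligned}
x'&=G_j(x)-k+j\,DG_jMe+O(j^2|e|^2),\\
e'&=DG_j^{-\top}e+O(j|e|^2)+\nabla W_a(x').
\end{aligned}\label{star}
\end{equation}
Here $\nabla W_a$ and its derivative are $O(\delta)$.

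\paragraph{The return map}
Fix $b<b_1<b_2<1/(d+1)$ and set
\[
I=\lfloor T^{b_1}\rfloor,\qquad J=\lfloor T^{b_2}\rfloor,\qquad 2\kappa=1-(d+1)b_2 .
\]
Then $J^{d+1}\delta\le T^{-\kappa}$.

\begin{lemma}\label{ret}
There are an integer $1\le q\le CJ^d$ and $k\in\Z^d$ with $|q\omega-k|\le C/J$ such that $F=F_{q,k}$ satisfies, near $x_a$,
\[
x'(x,0)=x+O(1/I),\qquad e'(x,0)=O\bigl(1/(I^2q)\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an almost invariant coordinate.} Dirichlet's theorem gives $q\le J^d$ and $k$ with $|q\omega-k|\le\sqrt d/J$. Then $(iq,ik)$ is a shift for $0\le i\le2J$. Put $H_i=G_{iq}-ik$. Apply (\ref{star}) to the points $F_{i'q,i'k}(x,0)$ and to integer translates of $(x,0)$, all of which have $e=O(\delta)$. For $i,i'\le J$ and bounded $\ell\in\Z^d$ this gives
\begin{equation}
H_i\circ H_{i'}=H_{i+i'}+O(T^{-\kappa}),\qquad H_i(x+\ell)=H_i(x)+\ell+O(T^{-\kappa}).\label{group}
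\end{equation}
By (\ref{C}), $H_i(x_a)-x_a$ is bounded. Together with (\ref{group}) and the Lipschitz bound, this gives $|H_i-\id|\le C_0$ on any fixed real ball once $T$ is large. The constant $C_0$ does not depend on the radius.

Let $h=J^{-1}\sum_{i<J}H_i$. Then $|h-\id|\le C_0$, and (\ref{group}) gives
\begin{equation}
h\circ H_i=h+O(i/J+T^{-\kappa}).\label{hinv}
\end{equation}
By Brouwer's theorem, the image under $h$ of the ball $B(x_a,2C_0)$ contains $B(x_a,C_0)$. By the area formula, $|\det Dh(x_*)|\ge2^{-d}$ at some point $x_*$ of the first ball. The derivatives of $h$ are bounded, so $|h(x)-h(y)|\ge c|x-y|$ on a real ball $B(x_*,\rho)$ of fixed radius. By (\ref{hinv}), with $\nu=\min(b_2-b_1,\kappa)$,
\begin{equation}
x,\,H_i(x)\in B(x_*,\rho),\quad i=O(I)\qquad\Longrightarrow\qquad H_i(x)=x+O(T^{-\nu}).\label{dich}
\end{equation}

\emph{Step 2: a bounded multiple of $q$ is almost a period.} Fix $\rho'$ much smaller than $\rho$. All the points $H_i(x_*)$ lie within $C_0$ of $x_*$, so among boundedly many of the first of them two are within $\rho'$ of each other. By (\ref{group}) and the bi-Lipschitz bound, $|H_{i_0}(x_*)-x_*|\le C\rho'$ for some bounded $i_0\ge1$. Hence $H_{i_0}$ maps $B(x_*,\rho')$ into $B(x_*,\rho)$. By (\ref{dich}), $H_{i_0}=\id+O(T^{-\nu})$ on the smaller ball.

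The same estimate holds for $H_{ni_0}$, uniformly in $n\le I$. Indeed, suppose it holds for $n$. Then
\[
H_{(n+1)i_0}(x)=H_{ni_0}(H_{i_0}(x))+o(1)=x+o(1),
\]
so (\ref{dich}) applies to $(n+1)i_0$ with an unchanged constant.

The maps $H_{ni_0}-\id$ are holomorphic and bounded near $x_a$. By (\ref{interp}) and the three circles theorem along a chain of discs, they are $O(T^{-c})$ near $x_a$. Replace $(q,k)$ by $(i_0q,i_0k)$. Then, near $x_a$,
\begin{equation}
G_{iq}-ik=\id+O(T^{-c})\qquad(0\le i\le I).\label{small}
\end{equation}

\emph{Step 3: the estimate for one return.} Put $r_1=c_1/(Iq)$, where $c_1$ is a small constant. Note that $\delta=o(r_1)$. Use the coordinates $(x,e/r_1)$ on the complex domain where $x$ is near $x_a$ and $|e|\le r_1$. Since $F^i=F_{iq,ik}$, Eqs.~(\ref{star}) and (\ref{small}) give
\[
|F^i-\id|\le Cc_1+o(1)\qquad(0\le i\le I),
\]
with $C$ independent of $c_1$.

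As in Bochner's linearization, let $P=I^{-1}\sum_{i<I}F^i$. For small $c_1$, Cauchy's estimate gives $\|DP-\mathrm{Id}\|\le1/2$ on a smaller convex domain. Also $P\circ F-P=(F^I-\id)/I$. Hence $|F-\id|\le C/I$ in these coordinates, on a still smaller domain. Setting $e=0$ proves the lemma.
\end{proof}

\paragraph{Adiabatic invariant}
We need a form of Neishtadt's exponentially accurate averaging \cite{Neishtadt}. The Newton interpolation and the auxiliary parameter $\mu$ in the next lemma are taken from Gelfreich and Vieiro \cite{GV1,GV2}.

\begin{lemma}\label{newton}
Let $F$ and $\psi$ be holomorphic on a complex ball $B(z,\rho)$, with $|F-\id|\le\epsilon\le\rho/128$ and $|\psi|\le C$. Put $m=\lfloor\rho/(16\epsilon)\rfloor$. Let $\gamma(t)$ and $\gamma^\psi(t)$ be the polynomials of degree at most $m$ with values $F^lz$ and $\psi(F^lz)$ at $t=l=0,\dots,m$. Then, for complex $|t|\le2$,
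\[
|\gamma(t)-z|\le64\epsilon,\qquad \psi(\gamma(t))-\gamma^\psi(t)=O(2^{-m}).
\]
\end{lemma}

\begin{proof}
Replace $F$ by $F_\mu=\id+\mu(F-\id)$ with $|\mu|\le8$. Then $|F_\mu^lz-z|\le8l\epsilon\le\rho/2$ for $l\le m$. Newton's formula reads $\gamma_\mu^\psi(t)=\sum_{i\le m}\binom ti\Delta^i\psi(z)$, where $\Delta\psi=\psi\circ F_\mu-\psi$.

Each application of $\Delta$ raises the order of vanishing at $\mu=0$ by at least one. Also $|\Delta^i\psi(z)|\le C2^i$, and $|\Delta^i\id(z)|\le8i\epsilon2^i$ for $i\ge1$. For $|\mu|\le2$, the Schwarz lemma improves both bounds by a factor $4^{-i}$. Since $|\binom ti|\le i+1$ for $|t|\le2$, we get $|\gamma_\mu(t)-z|\le64\epsilon$, and $\psi(\gamma_\mu(t))-\gamma_\mu^\psi(t)$ is bounded.

The coefficient of $\mu^n$ in this difference is a polynomial in $t$ of degree at most $n$. It vanishes at $t=0,\dots,m$, so it is zero when $n\le m$. The Schwarz lemma on $|\mu|\le2$ now gives the claim at $\mu=1$.
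\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $F$ from Lemma~\ref{ret}, and let $M=M_{a,q}$. Let $\Lambda$ be a large constant, and put
\[
r=\Lambda/(Iq),\qquad \eta=qr=\Lambda/I .
\]
Then $\eta\to0$ and $\delta=o(r)$. The implied constants below do not depend on $\Lambda$. Lemma~\ref{ret} and Cauchy's estimate give $DG_q=\mathrm{Id}+O(1/I)$. Subtract from (\ref{star}) its value at $e=0$. For complex $|e|\le4r$ this yields
\begin{equation}
x'=x'(x,0)+qMe+O(\eta^2),\qquad e'=e+O(\eta r).\label{F}
\end{equation}
So $F=\id+O(\eta)$ in the coordinates $(x,e/r)$, on a complex domain of fixed size.

Let $z=(x,e)$ be real, with $x\in[0,1]^d$ and $|e|\le2r$. Lemma~\ref{newton}, applied in the coordinates $(x,e/r)$, gives a curve $\gamma_z(t)$, $0\le t\le1$, from $z$ to $Fz$. The degree $m\ge c/\eta$ is the same for all $z$.

Let $\mathcal A(z)$ be the sum of $L$ over $q$ steps of the orbit of $z$. It is periodic in $x$, and $F^*(u\cdot dx)-u\cdot dx=d\mathcal A$. In analogy with the flux formula of Ref.~\cite{MMP}, define
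\[
E(z)=\int_{\gamma_z}u\cdot dx-\mathcal A(z).
\]

\emph{$E$ is almost conserved.} Let $\psi$ be $F$ followed by the integer translation that takes $Fz$ back over $[0,1)^d$. It commutes with $F$. By (\ref{F}) and Lemma~\ref{sym}, it changes $e$ by $o(r)$. Suppose $|e|\le r$. Since $\gamma_z$ runs from $z$ to $Fz$,
\[
\int_{\psi\circ\gamma_z}u\cdot dx-\mathcal A(\psi z)=\int_{\gamma_z}u\cdot dx+\bigl[\mathcal A(Fz)-\mathcal A(z)\bigr]-\mathcal A(Fz)=E(z).
\]
Because $\psi$ commutes with $F$, the curve $\gamma^\psi$ of Lemma~\ref{newton} is $\gamma_{\psi z}$. Thus $\psi\circ\gamma_z$ and $\gamma_{\psi z}$ have the same endpoints, and they are $O(2^{-m})$-close in $C^1$ in the coordinates $(x,e/r)$. As $u\cdot dx=e\cdot dx+dS_a$, we obtain
\begin{equation}
E(\psi z)-E(z)=O(r2^{-m}).\label{cons}
\end{equation}

\emph{$E$ confines $e$.} Write $E=\int_{\gamma_z}e\cdot dx-\tilde{\mathcal A}$, where $\tilde{\mathcal A}=\mathcal A-S_a(x')+S_a(x)$. Then $d\tilde{\mathcal A}=e'\cdot dx'-e\cdot dx$. Integrating along $e=0$ and using Lemma~\ref{ret} gives
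\[
\tilde{\mathcal A}(x,0)=\text{const}+O\bigl(1/(I^2q)\bigr).
\]
By (\ref{F}) and Cauchy's estimate, $\partial_ex'=qM+O(\eta^2/r)$. Integrating at fixed $x$ therefore gives
\[
\tilde{\mathcal A}(x,e)-\tilde{\mathcal A}(x,0)=\tfrac12q\,e\cdot Me+O(\eta^2r).
\]
The first bound of Lemma~\ref{newton} gives
\[
\int_{\gamma_z}e\cdot dx=e\cdot(x'-x)+O(\eta^2r)=q\,e\cdot Me+O(r/I+\eta^2r).
\]
Combining these three estimates,
\begin{equation}
E(z)=\text{const}+\tfrac12q\,e\cdot M(x)e+O\bigl(qr^2(\Lambda^{-1}+\eta)\bigr).\label{convex}
\end{equation}

\emph{End of the proof.} At time $a$, each orbit in the theorem lies on the graph of $U$ at a bounded distance from $x_a$. After reduction modulo $\Z^d$ it has $|e|\le\delta=o(r)$. Now fix $\Lambda$ large. Since $M\ge c\,\mathrm{Id}$, Eq.~(\ref{convex}) shows that $E$ must increase by $cqr^2$ for $|e|$ to exceed $r$ at a return. By (\ref{cons}) this takes at least $c\eta2^m$ returns. That number exceeds $\exp(T^b)$, because $m\ge cI/\Lambda$ and $b_1>b$.

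Each of these returns takes $q$ steps and moves the angle by $k+O(\eta)=q(\omega+O(r))$. For an intermediate number of steps $j<q$, apply (\ref{star}) with an integer vector nearest to $j\omega$. The angle moves by $j\omega+O(1)$, and $e=O(r)$ after reduction. Since $r=o(T^{-b})$, Eqs.~(\ref{freq}) and (\ref{tube}) follow from time $a$ on. Before time $a$, Eq.~(\ref{freq}) follows from (\ref{C}) and the bound on $D\Phi_n$.
\end{proof}

\paragraph{Froeschl\'e map}
After the angles and actions are divided by $2\pi$, the Froeschl\'e map of Ref.~\cite{OU} is (\ref{map}) with $d=2$ and
\[
V(x)=\frac{\varepsilon}{4\pi^2\,(\cos2\pi x^{(1)}+\cos2\pi x^{(2)}+4)} .
\]
We may take $\sigma=1/5$, since $\cosh(2\pi/5)<2$. Theorem~\ref{main} applies with any $b<1/3$, and its constants do not depend on $\varepsilon$. The next theorem describes the readings of the indicator for this map and for every other map (\ref{map}).

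\begin{theorem}\label{read}
\emph{(a) Chaotic orbits.} If $n^{-1}\log\|Df^n(x_0,p_0)\|\to\lambda>0$, then $\liminf_{T\to\infty}\CFLI/T\ge\lambda/8$.

\emph{(b) KAM tori.} Let $(x_0,p_0)$ lie on an analytic invariant Lagrangian graph on which $f$ is analytically conjugate to a Diophantine rotation. Then $\CFLI$ stays bounded as $T\to\infty$, whatever the size of $V$.

\emph{(c) Weak kicks.} Let $V=\varepsilon V_0$. There is $c=c(V_0,\sigma)>0$ such that $\CFLI\le\log\max(3,2/\sigma)$ at every initial point for $T\le c\varepsilon^{-1/2}$.
\end{theorem}

\begin{proof}
(a) Suppose that the test is passed at level $K$, and put $l=\lceil T/2\rceil$. In this part $C$ does not depend on $K$. By (\ref{A}), $\|Y_n(p_0)\|\le CKT$. Then (\ref{B}) gives $\|Y_l^{-1}\|\le CK^3/T$. Every solution of the linearization of (\ref{map}) satisfies, for $l\le n\le T$,
\[
w_n=Y_n\Bigl[Y_l^{-1}w_l+\sum_{l\le i<n}(Y_i^{\top}Y_{i+1})^{-1}\bigl(Y_l^{\top}w_{l+1}-Y_{l+1}^{\top}w_l\bigr)\Bigr].
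\]
Hence $\|Df^{T-1}\|\le CK^4T\|Df^l\|$, so $4\log K\ge\lambda T/2-o(T)$.

(b) Write the graph as $u=\bar u+\nabla S(x)$ with $S$ periodic. Let $g=\id+\bar u+\nabla S$ and $g(\chi(\phi))=\chi(\phi+\omega_*)$. The symmetric matrix $Dg$ is invertible everywhere and positive at a minimum of $S$, so it is positive everywhere.

Use the symplectic coordinates given by $x=\chi(\phi)$ and $\xi=D\chi^{\top}(u-\bar u-\nabla S)$. The computation of (\ref{vxi}) gives $\phi'=\phi+\omega_*+B(\phi)\xi+O(\xi^2)$ and $\xi'=\xi+O(\xi^2)$, where
\[
B(\phi)^{-1}=D\chi(\phi)^{\top}D\chi(\phi+\omega_*)>0 .
\]
Since $\omega_*$ is Diophantine, one step of Birkhoff normalization replaces $B$ by its mean $\Omega>0$:
\[
\phi'=\phi+\omega_*+\Omega\xi+O(\xi^2),\qquad \xi'=\xi+O(\xi^3).
\]
Let $x_0=\chi(\phi_0)$ and $Q=\Omega D\chi(\phi_0)^{\top}$, and take $K$ large. On the doubled pixel we have $\xi=O(\log T/T)$, so iteration gives, for $n\le T$,
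\[
X_n(p)=\chi(\phi_n)+O(\log^3T/T),\qquad \phi_n=\phi_0+n\omega_*+nQ(p-p_0).
\]
This proves (\ref{A}) and (\ref{C}). Cauchy's estimate gives $Y_n=nD\chi(\phi_n)Q+O(\log^3T)$. Hence $Y_n^{\top}Y_{n+1}=n^2Q^{\top}B(\phi_n)^{-1}Q+o(T^2)$, which proves (\ref{B}).

(c) We have $Y_n=n\,\mathrm{Id}-\varepsilon\sum_{i<n}(n-i)D^2V_0(X_i)Y_i$. Let $K=\max(3,2/\sigma)$ and let $\varepsilon T^2$ be small. Induction gives $\|Y_n-n\,\mathrm{Id}\|\le C\varepsilon n^3$ and $|\im X_n|\le2n|\im p|\le\sigma$ on the pixel. Also $|x_n-x_0-np_0|\le C\varepsilon n^2$. These bounds imply (\ref{A})--(\ref{C}).
\end{proof}

Part (c) includes the resonant and chaotic orbits of the Arnold web. Combined with Theorem~\ref{main}, it gives frequency drift at most $O(\varepsilon^{b/2})$ for $\exp(c\varepsilon^{-b/2})$ steps. So for the maps (\ref{map}), Theorem~\ref{main} contains the classical Nekhoroshev exponents $1/(2d+2)$ up to an arbitrarily small loss.

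\paragraph{Comparison with FLI and UFLI}
A perfectly regular reading of FLI or UFLI at time $T$ does not exclude macroscopic instability in a time polynomial in $T$.

\begin{proposition}
Let $d=1$, $V'(x)=-3\sin^3(2\pi x)$ and $x_0=0$. For every large $T$ there is $p_0\in[0,T^{-6}]$ with two properties.

\emph{(a)} For every initial vector with $|w_0|\le1$ and all $n\le T$, the vectors $w_n$ of FLI and of UFLI differ by $O(|w_0|/T)$ from those of the integrable map $V=0$.

\emph{(b)} The action satisfies $u_n\ge n-T^6$ for all $n$.
\end{proposition}

\begin{proof}
For $p\in[0,T^{-6}]$ and $n\le T$, induction gives $0\le X_n\le2np\le2T^{-5}$. Along this segment $V''=O(T^{-10})$ and $V'''=O(T^{-5})$. UFLI uses the recursion
\[
w_{n+1}=Df\,w_n+\tfrac12D^2f(w_n,w_n),
\]
and FLI omits the last term. While $|w_n|\le CT|w_0|$, either recursion changes the action component by $O(T^{-3}|w_0|)$ per step. Summing twice proves (a) for every such $p$.

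Let $n_0$ be the first time at which $X_n(p)\ge1/4$ for some $p\in[0,T^{-6}]$. Before that time all positions lie in $[0,1/4)$ and all kicks are nonnegative, so $n_0\le T^6$. Choose $\alpha\in(0,1/4)$ with $3\sin^3(2\pi\alpha)=1$. Since $X_{n_0}(0)=0$, the map $X_{n_0}$ sends some closed interval of momenta onto $[\alpha,1/4]$.

Suppose that $X_n$ maps a closed interval onto an integer translate of $[\alpha,1/4]$, and that $X_{n-1}$ varies by at most $1/4$ on it. Then $X_{n+1}=2X_n-X_{n-1}+3\sin^3(2\pi X_n)$ varies by at least $7/4$. So it maps a closed subinterval onto another integer translate of $[\alpha,1/4]$. A point $p_0$ common to these nested intervals receives a kick of at least $1$ at every time $n\ge n_0$. This proves (b).
\end{proof}

By Theorem~\ref{main}, $\CFLI(0,p_0,T)\to\infty$ along these same initial points.

\paragraph{Conclusion}
CFLI separates primary KAM tori from orbits with a positive Lyapunov exponent, and a bounded reading at one large time $T$ proves stability for $\exp(T^b)$ steps for every $b<1/(d+1)$. For the Froeschl\'e map at any kick strength, this replaces a numerical signature of the Arnold diffusion regime by a theorem.

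The test is one-sided: failing it does not prove Chirikov diffusion, and we do not claim a sharp threshold in $\varepsilon$. The constant $T_0$ comes from explicit estimates, but we have not evaluated it and it may be large. We report no numerical experiments.

\end{document}
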